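\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Optimal accelerated spatial approximations]{Optimal rates of accelerated spatial approximations for time discretized stochastic partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
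\newcommand{\fb}{\mathfrak{b}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bb}[1]{[\![#1]\!]}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\la}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
We study Richardson extrapolation of implicit finite difference schemes for linear parabolic stochastic partial differential equations with gradient noise and random coefficients. The rate of convergence in the mean square of the supremum norm is determined in terms of the H\"older smoothness $r>1$ of the coefficients and data, in every dimension $d$ and uniformly in the time step. With $k+1$ grids the rate is $h^r$ for $r<k+1$, it is $h^{k+1}(\log\log(1/h))^{(k+1)/2}$ for $r=k+1$, and it is $h^{k+1}$ for $r>k+1$. All three rates are sharp. This improves a theorem of Hall [\emph{SIAM J.\ Math.\ Anal.}, 44 (2012), pp.~3162--3185], which requires more than $k+1+d/2$ derivatives.
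\end{abstract}

\maketitle

\section{Introduction}

Let $T>0$, $\tau=T/n$ and $t_i=i\tau$. The subject of this paper is the scheme
\begin{equation}\label{scheme}
v^h_i=v^h_{i-1}+(L^h_iv^h_i+f_i)\tau+(M^{h,\rho}_{i-1}v^h_{i-1}+g^\rho_{i-1})\xi^\rho_i,\qquad v^h_0=u_0,
\end{equation}
for $1\le i\le n$ on the grid $\G_h=h\Z^d$, $0<h\le1$. Here $\xi_i=w(t_i)-w(t_{i-1})$, where $w=(w^\rho)_{\rho=1}^{d_1}$ is a Wiener process relative to a complete filtration $\cF(t)$, and the repeated index $\rho$ is summed. We put $\cF_i=\cF(t_i)$. For a finite set $\Lambda\subset\Z^d$ containing $0$, the operators are
$$
L^h_i=\sum_{\lambda,\mu\in\Lambda}\fa^{\lambda\mu}_i\delta_{h,\lambda}\delta_{-h,\mu},\qquad
M^{h,\rho}_i=\sum_{\lambda\in\Lambda}\fb^{\lambda\rho}_i\delta_{h,\lambda},
$$
where $\delta_{h,0}$ is the identity and $\delta_{h,\lambda}\phi=(\phi(\cdot+h\lambda)-\phi)/h$ for $\lambda\in\Lambda_0:=\Lambda\setminus\{0\}$.

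We also allow $h=0$, with $\G_0=\R^d$ and $\delta_{0,\lambda}=\lambda\cdot\nabla$ for $\lambda\in\Lambda_0$. Writing $\cL=L^0$ and $\cM^\rho=M^{0,\rho}$, we obtain the time scheme
\begin{equation}\label{time}
v_i=v_{i-1}+(\cL_iv_i+f_i)\tau+(\cM^\rho_{i-1}v_{i-1}+g^\rho_{i-1})\xi^\rho_i,\qquad v_0=u_0.
\end{equation}
This is the implicit Euler method for the stochastic partial differential equation (SPDE)
$$
du=(\cL u+f)\,dt+(\cM^\rho u+g^\rho)\,dw^\rho,
$$
of which the Zakai equation of nonlinear filtering is the standard example.

Richardson's method \cite{Ri} approximates $v$ by a combination $\bar v^h$ of the solutions on the $k+1$ grids $\G_h,\dots,\G_{2^{-k}h}$. We ask how accurate $\bar v^h$ is when the coefficients and data have H\"older smoothness $r>1$. The answer, for the error $(E\max_i\sup_x|\bar v^h_i(x)-v_i(x)|^2)^{1/2}$ and uniformly in $\tau$, is
\begin{equation}\label{rate}
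\varepsilon_{k,r}(h)=
\begin{cases}
h^r,& r<k+1,\\
h^{k+1}\big(\log\log(16/h)\big)^{(k+1)/2},& r=k+1,\\
h^{k+1},& r>k+1.
\end{cases}
\end{equation}
We prove upper and lower bounds in all three cases. No method based on the grid values of the coefficients and data can improve on $h^r$. The iterated logarithm comes from the initial condition alone, and it disappears if $u_0$ is slightly smoother.

Gy\"ongy and Krylov \cite{GK} showed that finite difference schemes for SPDEs in continuous time can be accelerated to any order. Hall \cite{H1} did the same for \eqref{scheme}. He obtained the order $k+1$ for $m$ times differentiable coefficients ($m+1$ times for those of $\cM$), with $f$ in $W^m_2$ and $u_0,g$ in $W^{m+1}_2$, provided that $m>k+1+d/2$. The papers \cite{H2,Gy,GG2} treat degenerate equations and need more smoothness. The dependence on $d$ was taken up by Gerencs\'er and Gy\"ongy \cite{GG1}. They reached the condition $m>2k+3+d/p$, for data in $W^m_p$, for possibly degenerate schemes in continuous time without gradient noise. As in \cite{H1}, we compare $\bar v^h$ with $v$; for the error of the time discretization see \cite{GM}.

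With gradient noise, the term $d/2$ cannot be removed by working in $L^p(\Omega\times\R^d)$ with $p$ large. Consider
\begin{equation}\label{example}
L^h=\sum_{\alpha=1}^d\delta_{h,e_\alpha}\delta_{-h,e_\alpha},\qquad M^h=\delta_{h,e_1},\qquad f=g=0,
\end{equation}
which satisfies the assumptions of \cite{H1}. As $\tau\to0$, the amplification factor of the frequency $\pi e_1/h$ becomes $\exp(-2w(t)/h-6t/h^2)$. Its $p$th moment is $\exp(2p(p-3)t/h^2)$, which is unbounded in $h$ for $p>3$. We therefore keep the moment close to $2$ and let only the spatial exponent be large. The small loss that remains is removed by a parametrix and a pathwise estimate for the amplification factor.

The equations for the terms of the expansion are those of \cite{GK,H1}. In the deterministic theory, parametrices for maximum norm stability go back to John \cite{Jo} and Widlund \cite{Wi}, and convergence rates in Besov spaces to Peetre and Thom\'ee \cite{PT}. Brze\'zniak and Veraar \cite{BV} showed that stochastic parabolicity can depend on the moment considered. Related regularity estimates appear in \cite{AV} for SPDEs with gradient noise, and in \cite{EV,Ev} for time stepping and finite element schemes. Freezing coefficients on a scale that shrinks with the frequency is also used in the recent work \cite{Sch} on Schauder estimates for SPDEs.

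Section \ref{s2} contains the assumptions and the function spaces, and Section \ref{s3} the main results. The stability estimates are proved in Section \ref{s4}, among them the stability of \eqref{scheme} in the maximum norm. The main results are proved in Section \ref{s5}.

The following notation is used throughout. For $r>0$, $C^r$ consists of the functions whose derivatives of order less than $r$ are bounded, those of order $\lceil r\rceil-1$ being H\"older continuous with exponent $r+1-\lceil r\rceil$. Thus $C^r=W^r_\infty$ for integer $r$. With $Q_y=y+[-1,1]^d$ we set
$$
|\phi|_r^2=\sum_{y\in\Z^d}\|\phi\|^2_{C^r(Q_y)},\qquad
\cN_\nu(\phi)=\Big(E\max_{0\le i\le n}\sup_x|\phi_i(x)|^\nu\Big)^{1/\nu}.
$$
The norm $|\phi|_0$ is defined in the same way with the supremum over $Q_y$. For grid functions, suprema are taken over the grid. The positive constants $N$, $c$ and $\tau_0$ depend only on $d,d_1,\Lambda,T$, the constants $A,\kappa$ below, and the exponents under discussion.

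\section{Preliminaries and Assumptions}\label{s2}

Fix
$$
q\ge2,\qquad \gamma=1-2/q,\qquad r>1+\gamma,
$$
and write $\cN=\cN_q$. Any $r>1$ is allowed if $q$ is close enough to $2$. The entire function $z_\lambda(h,\zeta)=(e^{\ii h\lambda\cdot\zeta}-1)/h$ is the symbol of $\delta_{h,\lambda}$ for $\lambda\in\Lambda_0$. Let $\dot L$ and $\dot M$ be the principal parts of $L^h$ and $M^h$, obtained by summing over $\Lambda_0$ only. Their symbols are $-\ell$ and $\sm=(\sm^\rho)$, where
\begin{align*}
\ell^h_i(x,\zeta)&=-\sum_{\lambda,\mu\in\Lambda_0}\fa^{\lambda\mu}_i(x)z_\lambda(h,\zeta)z_\mu(-h,\zeta),\\
\sm^{h,\rho}_i(x,\zeta)&=\sum_{\lambda\in\Lambda_0}\fb^{\lambda\rho}_i(x)z_\lambda(h,\zeta).
\end{align*}

\begin{asm}\label{a1}
The functions $\fa^{\lambda\mu}_i=\fa^{\mu\lambda}_i$ and $\fb^{\lambda\rho}_i$ are real and $\cF_i\otimes\mathcal B(\R^d)$-measurable, and their norms in $C^r(\R^d)$ are at most $A$.
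\end{asm}

\begin{asm}\label{a2}
There is $\kappa>0$ such that, for all $\omega,i,x$,
$$
2\ell^1_i(x,\zeta)-(q-1)|\sm^1_i(x,\zeta)|^2\ge\kappa|\zeta|^2,\qquad\zeta\in[-\pi,\pi]^d.
$$
\end{asm}

By scaling, the same inequality holds for $\ell^h,\sm^h$ on $[-\pi/h,\pi/h]^d$, and on $\R^d$ when $h=0$.

\begin{asm}\label{a3}
The initial condition is $\cF_0\otimes\mathcal B(\R^d)$-measurable, $f_i$ and $g_i$ are $\cF_i\otimes\mathcal B(\R^d)$-measurable, and almost surely
$$
\cK_r:=|u_0|_r+\Big(\tau\sum_{i=0}^n(|f_i|_r^q+|g_i|_r^q)\Big)^{1/q}<\infty.
$$
\end{asm}

\begin{rmk}\label{hall}
Since $|\sm^1|\le N|\zeta|$, Assumption \ref{a2} with $q=2$ implies the same assumption for some $q>2$. In \cite{H1} it is assumed that the matrix $(2\fa^{\lambda\mu}-\fb^{\lambda\rho}\fb^{\mu\rho})_{\lambda,\mu\in\Lambda_0}$ is uniformly positive definite, and the grid is the group generated by $h\Lambda$. This group has to be discrete for the $\ell^2$ theory used there, so it equals $h\Z^d$ after a linear change of variables. Then $\sum_\lambda|z_\lambda(1,\zeta)|^2\ge c|\zeta|^2$ on $[-\pi,\pi]^d$, and Assumption \ref{a2} holds with $q=2$. Also $|\phi|_r\le N\|\phi\|_{W^m_2}$ for $r<m-d/2$, by Sobolev's embedding on each cube. Hence the hypotheses of \cite[Theorem 3.3]{H1} imply ours with $q=2$ and some $r>k+1$.
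\end{rmk}

A solution is an adapted sequence such that, for $i\ge1$, $v^h_i\in\ell^q(\G_h)$ if $h>0$, and $\sum_y\|v_i\|^q_{C^2(Q_y)}<\infty$ if $h=0$. We shall see that there is exactly one when $\tau\le\tau_0$, where $\tau_0$ does not depend on $h$.

We next set up a frequency decomposition for all $h\in[0,1]$ at once. For $h>0$, each point of $\G_h$ has measure $h^d$, frequencies are taken modulo $(2\pi/h)\Z^d$, and $|\zeta|$ is the distance to $0$ in this torus. Let $J$ be the least integer with $2^Jh>1$, and let $J=\infty$ if $h=0$. Fix a smooth even function $\chi$ that equals $1$ for $|\zeta|\le1/2$ and $0$ for $|\zeta|\ge1$. Denote by $\Psi(D)$ the Fourier multiplier with symbol $\Psi$, and set
$$
S_j=\chi(2^{-j}D)\quad(0\le j<J),\qquad S_J=I,\qquad \Pi_j=S_j-S_{j-1},
$$
with $S_j=0$ for $j<0$. For $j\ge1$ the spectrum of $\Pi_j\phi$, that is, the support of its Fourier transform, lies in the first of the sets
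$$
\cA_j=\{2^{j-2}\le|\zeta|\le\pi d\,2^j\},\qquad\cA'_j=\{2^{j-4}\le|\zeta|\le5d\,2^j\}.
$$
For $j=0$ the lower bounds are omitted.

Let $j\le J$, and let $\Psi$ be holomorphic, and periodic if $h>0$, in a complex $c2^j$-neighbourhood of $\cA_j'$. A smooth cutoff, Cauchy's inequalities and integration by parts show that $\Psi(D)$ acts on functions with spectrum in $\cA'_j$ by convolution with a kernel bounded by
\begin{equation}\label{kernel}
N\sup|\Psi|\;2^{jd}(1+2^j|x|)^{-2d-2}.
\end{equation}
The kernel of $S_j$ decays rapidly and reproduces polynomials. Taylor's formula therefore gives, for $\beta>0$,
\begin{equation}\label{jackson}
|\phi-S_j\phi|(x)\le N2^{-j\beta}\sum_{y\in\Z^d}(1+|x-y|)^{-d-1}\|\phi\|_{C^\beta(Q_y)}.
\end{equation}
In particular $|\phi-S_j\phi|_0\le N2^{-j\beta}|\phi|_\beta$, and on $\R^d$ we have $|\Pi_j\phi|_\alpha\le N2^{j(\alpha-\beta)}|\phi|_\beta$ for $\alpha\ge0$.

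For $p\in[2,\infty)$ define
\begin{align*}
\|\phi\|^q&=\int_{\R^d}\|\phi\|^q_{L^p(\G_h\cap Q_y)}\,dy,&\la{\phi}^q&=E\|\phi\|^q,\\
\bb{\phi}^q&=E\,\tau\sum_{i=1}^n\|\phi_i\|^q,&\nn{\phi}^q&=E\max_{0\le i\le n}\|\phi_i\|^q.
\end{align*}
These norms are translation invariant, and $\|\phi\|\le N|\phi|_0$. A subscript $s\in\R$ on any of them denotes the corresponding Besov norm, for instance $\bb{\phi}_s=\sup_j2^{js}\bb{\Pi_j\phi}$. To account for the index $i=0$ we also use
$$
\bb{\phi}^*_s=\bb{\phi}_s+\la{\phi_0}_{s-2/q}.
$$
By \eqref{jackson}, $\|\phi\|_\beta\le N|\phi|_\beta$. By \eqref{kernel} and H\"older's inequality,
\begin{equation}\label{bern}
\cN(\Pi_j\phi)\le N2^{jd/p}\nn{\Pi_j\phi},\qquad\cN(\phi)\le N\nn{\phi}_\sigma\quad(\sigma>d/p).
\end{equation}
Only finitely many $\sigma>0$ will occur, and $p$ is always taken large enough for all of them.

\begin{lem}\label{prod}
Let $\|a\|_{C^r(\R^d)}\le A$.
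\begin{enumerate}
\item[(i)] There is $N_0=N_0(d)$ such that $\|\Pi_j(a\phi)\|\le N2^{-r(j\vee j')}\|\phi\|$ whenever $\phi$ has spectrum in $\cA'_{j'}$ and $|j-j'|>N_0$.
\item[(ii)] If $|s|<r$, then $\|a\phi\|_s\le N\|\phi\|_s$. If $s>-r$, then
$$\|\Pi_j(a\phi)-a\Pi_j\phi\|\le N2^{-j((s+1)\wedge r)}\|\phi\|_s.$$
\item[(iii)] If $h>0$ and $\phi$ is a function on $\R^d$ with spectrum in $\{|\zeta|\le2/h\}$, then $\|\phi|_{\G_h}\|\le N\|\phi\|$ and $\|\phi|_{\G_h}\|_s\le N\|\phi\|_s$.
\item[(iv)] Let $h>0$, and let $S=\chi(2^{1-J}D)$ act on $\R^d$. If $-r<\alpha\le\beta<r$, then
$$
\|(aS\phi-S(a\phi))|_{\G_h}\|_\alpha\le Nh^{\beta-\alpha}\|\phi\|_\beta+Nh^{r-\alpha^+}\|S\phi\|.
$$
\end{enumerate}
The same statements hold for $\la{\cdot}$ and $\bb{\cdot}$, with $a$ random and time dependent.
\end{lem}

\begin{proof}
In (i), a comparison of spectra shows that $a$ may be replaced by $a-S_{(j\vee j')-N}a$, which is $O(2^{-r(j\vee j')})$ by \eqref{jackson}.

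For (ii) write $a\phi=\sum_{j'}a\Pi_{j'}\phi$, which also defines the product when $s\le0$. By (i), the terms with $|j-j'|>N_0$ contribute at most
$$
N\sum_{j'}2^{-r(j\vee j')-j's}\|\phi\|_s\le N2^{-j((s+1)\wedge r)}\|\phi\|_s
$$
to $\Pi_j(a\phi)$ and to the commutator; here $r>1$ is used. For the other terms, multiplication by $a$ is bounded, and its commutator with $\Pi_j$ has norm at most $N2^{-j}$ because $a$ is Lipschitz.

For (iii), Sobolev's embedding on a cell gives
$$
h^d|\phi(x)|^p\le N\sum_{|\alpha|\le d}h^{p|\alpha|}\int_{x+[0,h]^d}|\partial^\alpha\phi|^p,
$$
and $h^{|\alpha|}\|\partial^\alpha\phi\|\le N\|\phi\|$. This proves the first bound. The second follows, since restriction commutes with $\Pi_j$ for $j<J$, and the last block on the grid is the restriction of at most three blocks on $\R^d$.

In (iv) put $a'=a-Sa=O(h^r)$. By (iii), the restriction of $a'S\phi$ contributes at most $Nh^{r-\alpha^+}\|S\phi\|$. What remains is
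$$
(Sa)(S\phi)-S(a\phi)=-a'S\phi-a(I-S)\phi+(I-S)(a\phi).
$$
The left side has spectrum in $\{|\zeta|\le2/h\}$, so by (iii) it suffices to estimate its blocks with $j\le J+2$ on $\R^d$. Use the right side, (ii), and $\|(I-S)\psi\|_\alpha\le Nh^{\beta-\alpha}\|\psi\|_\beta$.

All these estimates come from inequalities between blocks with nonrandom constants, which proves the last assertion.
\end{proof}

\section{Main Results}\label{s3}

Assumptions \ref{a1}--\ref{a3} are in force from now on, and $\tau\le\tau_0$. Expanding the symbols of the differences in powers of $h$ gives formal series $L^h\sim\sum h^l\cL^{(l)}$ and $M^h\sim\sum h^l\cM^{(l)}$. Here
$$
\cL^{(l)}=\sum_{\lambda,\mu\in\Lambda}\fa^{\lambda\mu}D^{(l)}_{\lambda\mu},\qquad
\cM^{(l)\rho}=\sum_{\lambda\in\Lambda}\fb^{\lambda\rho}D^{(l)}_\lambda,
$$
where $D^{(l)}_{\lambda\mu}$ and $D^{(l)}_\lambda$ are differential operators with constant coefficients, of order at most $l+2$ and $l+1$ respectively. Let $v^{(0)}=v$. For $1\le l\le r$, let $v^{(l)}$ solve \eqref{time} with zero initial condition and free terms
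\begin{equation}\label{system}
\sum_{l'=1}^l\cL^{(l')}v^{(l-l')}\qquad\text{and}\qquad\sum_{l'=1}^l\cM^{(l')\rho}v^{(l-l')}.
\end{equation}
Up to the factor $l!$, these are the fields of \cite{H1}. They do not depend on $h$, and they exist by Corollary \ref{sys}. Define $R^h$ on $\G_h$ by
\begin{equation}\label{expansion}
v^h=\sum_{0\le l<r}h^lv^{(l)}+R^h.
\end{equation}
Throughout this section $\nu\in(0,q]$ is arbitrary, and $\|\cdot\|_{L^\nu}$ refers to $L^\nu(\Omega)$.

\begin{thm}\label{t1}
Let $q>2$. If $r$ is not an integer, then
$$\cN_\nu(R^h)\le Nh^r\|\cK_r\|_{L^\nu}.$$
If $r$ is an integer, then
\begin{align}
\cN_\nu(R^h)&\le Nh^r\big(\log\log(16/h)\big)^{r/2}\|\cK_r\|_{L^\nu},\notag\\
\cN_\nu(R^h-2^rR^{h/2})&\le Nh^r\|\cK_r\|_{L^\nu}.\label{slow}
\end{align}
\end{thm}

A little more smoothness of the initial condition alone removes the logarithm.

\begin{thm}\label{t2}
Let $k\ge0$ be an integer and $\sigma>0$. Suppose that $r>k+1$, or that $r=k+1$ and $q>2$. Then
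$$
\cN_\nu\Big(v^h-\sum_{l=0}^kh^lv^{(l)}\Big)\le Nh^{k+1}\big\|\cK_r+|u_0|_{k+1+\sigma}\big\|_{L^\nu}.
$$
\end{thm}

For an integer $k\ge0$, the accelerated approximation is
$$
\bar v^h=\sum_{j=0}^k\beta_jv^{2^{-j}h},\qquad\text{where}\quad\sum_{j=0}^k\beta_j=1,\quad\sum_{j=0}^k\beta_j2^{-jl}=0\quad(1\le l\le k).
$$

\begin{thm}\label{t3}
If $q>2$, then with $\varepsilon_{k,r}$ as in \eqref{rate},
$$
\Big(E\max_{i\le n}\sup_{x\in\G_h}|\bar v^h_i(x)-v_i(x)|^\nu\Big)^{1/\nu}\le N\varepsilon_{k,r}(h)\|\cK_r\|_{L^\nu}.
$$
For $r>k+1$ this holds also when $q=2$. For $r=k+1$, $q>2$ and any $\sigma>0$, the right side may be replaced by $Nh^{k+1}\|\cK_r+|u_0|_{r+\sigma}\|_{L^\nu}$.
\end{thm}

\begin{proof}
The weights annihilate the powers $h,\dots,h^k$. Hence the case $r>k+1$ and the last assertion follow from Theorem \ref{t2}. If $r\le k+1$, then $\bar v^h-v=\sum_j\beta_jR^{2^{-j}h}$, and Theorem \ref{t1} applies directly unless $r$ is an integer not exceeding $k$. In that case $\sum_j\beta_j2^{-jr}=0$, so
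$$
\bar v^h-v=\sum_j\beta_j\big(R^{2^{-j}h}-2^{-jr}R^h\big),
$$
and each term is estimated by repeated use of \eqref{slow}.
\end{proof}

By Remark \ref{hall}, the case $q=2$, $r>k+1$ contains \cite[Theorem 3.3]{H1}. The next theorem shows that none of the rates can be improved, and that the condition $q>2$ cannot simply be dropped.

\begin{thm}\label{t4}
Let $d\ge1$, $d_1=1$, $k\ge0$ and $r>1$.
\begin{enumerate}
\item[(i)] Fix $\tau$ and one of the five inputs $u_0,f,g,\fa,\fb$. For each small $h$ there are two problems satisfying the assumptions, with bounds independent of $h$, as follows. The chosen inputs agree on $\G_{2^{-k}h}$. The other inputs are identical, smooth and independent of $h$. The two solutions $v,\tilde v$ of \eqref{time} satisfy
$$\liminf_{h\to0}h^{-r}\cN_2\big((\tilde v-v)|_{\G_h}\big)>0.$$
\item[(ii)] For \eqref{example}, with $\tau$ fixed and any nonzero $u_0\in C_0^\infty$,
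$$\liminf_{h\to0}h^{-k-1}\cN_2(\bar v^h-v)>0.$$
\item[(iii)] For \eqref{example}, with $k\ge1$ and $u_0(x)=\chi(x)(x^1)_+^{k+1}/(k+1)!$, and for all small $h$,
$$\liminf_{\tau\to0}\cN_2(\bar v^h-v)\ge c\,\varepsilon_{k,k+1}(h).$$
\item[(iv)] If $q=2$, there is no bound $\cN_2(\bar v^h-v)\le Nh^r\|\cK_r\|_{L^2}$ that is uniform in $h$, $\tau$ and the data.
\end{enumerate}
\end{thm}

By (i), each of the five smoothness requirements is necessary for any method that uses only grid values. We do not treat $r\le1$. The construction in (i) applies to that range too, so no order above one is available there.

\section{Auxiliary Results}\label{s4}

In the first two lemmas $\tau>0$ and $n$ are arbitrary, and the constants do not depend on $n\tau$.

\begin{lem}\label{scalar}
Let $\ell_i\in\mathbf C$ and $\sm_i\in\mathbf C^{d_1}$ be adapted, with $|\ell_i|+|\sm_i|\le A$ and $2\re\ell_i-(q-1)|\sm_i|^2\ge\kappa$. Then, for $i'\le i$,
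$$
E\bigg(\Big|\prod_{\iota=i'+1}^i\frac{1+\sm_{\iota-1}^\rho\xi^\rho_\iota}{1+\tau\ell_\iota}\Big|^q\;\bigg|\;\cF_{i'}\bigg)\le N\exp\Big(-\frac{c(t_i-t_{i'})}{(1+\tau)^2}\Big).
$$
\end{lem}

\begin{proof}
For constant $\sm$, It\^o's formula and H\"older's inequality show that the derivative of $(E|1+\sm^\rho w^\rho(t)|^q)^{2/q}$ is at most $(q-1)|\sm|^2$. Hence
$$
E\big(|1+\sm^\rho_\iota\xi^\rho_{\iota+1}|^q\mid\cF_\iota\big)^{2/q}\le1+(q-1)\tau|\sm_\iota|^2\le|1+\tau\ell_\iota|^2-\kappa\tau.
$$
The product in the lemma equals
$$
\frac{1+\tau\ell_{i'}}{1+\tau\ell_i}\prod_{\iota=i'}^{i-1}\frac{1+\sm_\iota^\rho\xi^\rho_{\iota+1}}{1+\tau\ell_\iota}.
$$
The first factor is bounded, since $\re\ell_i\ge\kappa/2$. Successive conditioning gives the result.
\end{proof}

Let $X$ be a closed subspace of a separable $L^p$ space, $2\le p<\infty$. Then $X$ has martingale type $2$ \cite{Pi}: martingale differences $d_\iota$ in $X$ satisfy $E\max_i\|\sum_{\iota\le i}d_\iota\|_X^q\le NE(\sum_\iota\|d_\iota\|_X^2)^{q/2}$. With the inequalities of Minkowski and H\"older this gives, for adapted $H$,
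\begin{equation}\label{bdg}
E\max_{i\le n_0}\Big\|\sum_{\iota=1}^iH^\rho_{\iota-1}\xi^\rho_\iota\Big\|_X^q\le N(n_0\tau)^{q/2-1}E\,\tau\sum_{\iota<n_0}\|H_\iota\|_X^q.
\end{equation}

\begin{lem}\label{abstract}
Consider in $X$ the recursion
$$
z_i=z_{i-1}+(\mathsf L_iz_i+F_i)\tau+(\mathsf M^\rho_{i-1}z_{i-1}+G^\rho_{i-1})\xi^\rho_i
$$
with adapted operators and data. Suppose that the operator norms of $\mathsf L_i$, $\mathsf M_i^\rho$ and $(1+\tau)(I-\tau\mathsf L_i)^{-1}$ are at most $A$. Suppose also that the norm of the solution operator from $i'$ to $i$, for $F=G=0$, satisfies the estimate of Lemma \ref{scalar}. Then
\begin{multline*}
E\max_i\|z_i\|_X^q+E\,\tau\sum_{i\ge1}\|z_i\|_X^q\\
\le NE\Big(\|z_0\|_X^q+(\tau\wedge1)\|G_0\|_X^q+\tau\sum_{i\ge1}(\|F_i\|_X^q+\|G_i\|_X^q)\Big).
\end{multline*}
\end{lem}

\begin{proof}
For $\tau\ge1$, solving one step gives
$$
E\|z_i\|_X^q\le N\tau^{-q/2}E(\|z_{i-1}\|_X^q+\|G_{i-1}\|_X^q)+NE\|F_i\|_X^q.
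$$
Multiply by $\tau$ and sum. If $\tau$ exceeds a large constant $\tau_1$, the terms in $z_i$, $i\ge1$, on the right can be absorbed, and the lemma follows.

Let $\tau\le\tau_1$. Divide time into windows of $n_0$ steps, with $T_0\le n_0\tau\le T_0+\tau_1$; the last window may be shorter. On a window starting at $i'$,
\begin{multline*}
(I-\tau\mathsf L_i)z_i=z_{i'}+\tau\sum_{i'<\iota<i}\mathsf L_\iota z_\iota\\
+\sum_{i'<\iota\le i}\big(\tau F_\iota+(\mathsf M^\rho_{\iota-1}z_{\iota-1}+G^\rho_{\iota-1})\xi^\rho_\iota\big).
\end{multline*}
Let $b$ be the sum of $\tau E(\|F_\iota\|_X^q+\|G_{\iota-1}\|_X^q)$ over the window. By \eqref{bdg} and the discrete Gronwall inequality, the expected maximum of $\|z_i\|_X^q$ over the window is at most $N(T_0)(E\|z_{i'}\|_X^q+b)$.

Now split $z$ into the solution with $F=G=0$ and the solution vanishing at $i'$. Apply the decay hypothesis to the first and the bound just proved to the second. For $T_0$ large this yields
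$$
E\|z_{i'+n_0}\|_X^q\le\tfrac12E\|z_{i'}\|_X^q+Nb.
$$
Summing both estimates over the windows completes the proof.
\end{proof}

The amplification factor of the principal part, frozen at $x$, is
$$
\Phi^h_i(x,\zeta)=\prod_{\iota=1}^i\frac{1+\sm^{h,\rho}_{\iota-1}(x,\zeta)\xi^\rho_\iota}{1+\tau\ell^h_\iota(x,\zeta)}.
$$
Given $h\in[0,1]$ and $1\le j\le J$, let $\mathcal U_j$ be the set of complex $(h',\zeta)$ with $|h'-h|\le c_02^{-j}$ and $\operatorname{dist}(\zeta,\cA'_j)\le c_02^j$. Here $\cA_j'$ is represented in $[-\pi/h,\pi/h]^d$. We fix $c_0$ so small that
\begin{equation}\label{complex}
|\ell^{h'}_i|+|\sm^{h'}_i|^2\le N4^j,\qquad2\re\ell^{h'}_i-(q-1)|\sm^{h'}_i|^2\ge c4^j
\end{equation}
on the larger set obtained by doubling $c_0$. Lemma \ref{scalar} then applies to $4^{-j}\ell$ and $2^{-j}\sm$, with step $4^j\tau$ and increments $2^j\xi_i$. The next lemma moves the supremum over $x$ inside the expectation without increasing the moment.

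\begin{lem}\label{symbol}
Let $\Gamma_i(y)=\sup_{\mathcal U_j}\|\Phi^{h'}_i(\cdot,\zeta)\|_{C^{1/2}(Q_y)}$. Then
$$
E\Big(\max_i\Gamma_i(y)^q+4^j\tau\sum_{i\ge1}\Gamma_i(y)^q\;\Big|\;\cF_0\Big)\le N.
$$
\end{lem}

\begin{proof}
Rescale as above. The parameter $(x,2^jh',2^{-j}\zeta)$ ranges over a set of bounded diameter in $\R^{3d+2}$, and the rescaled symbols are uniformly Lipschitz in it. Take a ball of small radius $\varrho$ centred in this set, and map it onto the unit ball $B$. Let $X=W^1_{6d+4}(B)\subset C^{1/2}(B)$.

Let $\mathsf L_i$ and $\mathsf M_i$ be multiplication by the values $-\ell^\circ_i$ and $\sm^\circ_i$ at the centre. They satisfy the hypotheses of Lemma \ref{abstract}, by Lemma \ref{scalar}. For $\Omega_0\in\cF_0$, the process $z_i=1_{\Omega_0}\Phi_i$ has finite moments in $X$ and solves the recursion with
$$
F_i=(\ell_i^\circ-\ell_i)z_i,\qquad G_i=(\sm_i-\sm_i^\circ)z_i.
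$$
Both have norm at most $N\varrho\|z_i\|_X$, so they can be absorbed when $\varrho$ is a small constant. A bounded number of balls of radius $\varrho/2$ cover the parameter set, and $\Omega_0$ is arbitrary.
\end{proof}

In the following estimate the spatial exponent $p$ may be arbitrarily large, although Assumption \ref{a2} involves only $q$.

\begin{thm}\label{stab}
Let $h\in[0,1]$ and $1-r<s<r$. For adapted data $v_0,f,g$ on $\G_h$ for which the right side below is finite, \eqref{scheme} has a unique adapted solution $v$ with $\bb{v}_{s+1}<\infty$, and
\begin{equation}\label{stabest}
\nn{v}_{s+\gamma}+\bb{v}^*_{s+1}\le N\big(\la{v_0}_{s+\gamma}+\bb{f}_{s-1}+\bb{g}^*_s\big).
\end{equation}
The same holds with $\bb{g}_s+\tau^{1/q}\la{g_0}_s$ in place of $\bb{g}^*_s$.
\end{thm}

\begin{proof}
Suppose first that $z$ has spectrum in $\cA_j$ and finite norms, and solves the scheme with operators $\dot L,\dot M$ and free terms $F,G$. We claim that, for $j$ at least some constant $j_0$,
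\begin{multline}\label{block}
\nn{z}^q+4^j\bb{z}^q\le N\Big(\la{z_0}^q+(1\wedge4^j\tau)\la{2^{-j}G_0}^q\\
+4^j\bb{4^{-j}F}^q+4^j\bb{2^{-j}G}^q\Big).
\end{multline}

Freeze the coefficients at $y\in\R^d$. Let $X$ consist of the functions in $L^p(\G_h)$ with spectrum in $\cA'_j$. By \eqref{kernel} and the mean value property, the $q$th power of the norm of a holomorphic multiplier $\Psi$ on $X$ is at most $N$ times the average of $|\Psi|^q$ over the complex $c_02^j$-neighbourhood of $\cA_j'$. Hence, by \eqref{complex} and Lemma \ref{scalar}, Lemma \ref{abstract} applies to $4^{-j}\dot L(y)$ and $2^{-j}\dot M(y)$ with step $4^j\tau$. This gives \eqref{block} for frozen coefficients, with the norm of $X$ in place of $\|\cdot\|$.

Let $\eta$ be the inverse Fourier transform of $\chi$. Set $\eta_y=\eta((\cdot-y)/\varrho)$ and
$$
\|\phi\|'=\Big(\int_{\R^d}\|\eta_y\phi\|^q_{L^p(\G_h)}\,dy\Big)^{1/q}.
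$$
Any bounded, rapidly decreasing function is dominated by a series of translates of $|\eta|$ with summable coefficients. Replacing $\eta$ by such a function therefore gives a quantity at most $N\|\phi\|'$, with $N$ independent of $\varrho$. By the same reasoning, $\|\cdot\|'$ is equivalent to $\|\cdot\|$, with constants depending on $\varrho$ but not on $h$.

The function $\eta_yz$ solves the scheme frozen at $y$, with free terms
$$
\eta_yF+\eta_y(\dot L-\dot L(y))z+[\eta_y,\dot L(y)]z
$$
and the analogous expression in $G$ and $\dot M$. If $2^{j-3}\ge1/\varrho$, the spectrum of $\eta_yz$ lies in $\{2^{j-3}\le|\zeta|\le4d\,2^j\}$. Applying a smooth frequency cutoff to the equation then puts the free terms in $X$ and leaves $\eta_yz$ unchanged.

Use the frozen estimate and integrate in $y$. We have
$$|\eta_y(x)|\,|\fa(x)-\fa(y)|\le N\varrho\,\tilde\eta((x-y)/\varrho),\qquad\tilde\eta(x)=|x|\,|\eta(x)|,$$
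and likewise for $\fb$. In the commutators at least one difference falls on $\eta_y$. In the primed norms, the additional terms thus contribute at most
$$
(N\varrho+N_\varrho2^{-j})^q\big(\la{z_0}^q+4^j\bb{z}^q\big).
$$
Choosing first $\varrho$ and then $j_0$ proves \eqref{block}.

Now let $v$ be a solution with $\bb{v}_{s+1}<\infty$. Choose $s'\in[s-1,s)$ with $s'>1-r$. Then $z=\Pi_jv$ is as above, with $F=\Pi_jf+F'$ and $G=\Pi_jg+G'$, where $F'$ and $G'$ consist of commutators and lower order terms. By Lemma \ref{prod}(ii),
$$
2^{-j}\bb{F'}+\bb{G'}\le N2^{-js}\bb{v}_{s'+1},\qquad\la{G_0'}\le N2^{-js}\la{v_0}_{s+\gamma}.
$$
For $j\ge j_0$, multiply \eqref{block} by $2^{jq(s+\gamma)}$ and note that $\gamma+2/q=1$. For $j<j_0$, sum the equation for $\Pi_jv$ in time, and use \eqref{bdg} on each cube together with Lemma \ref{prod}(ii). We obtain both forms of \eqref{stabest}, with the extra term $N\bb{v}_{s'+1}$ on the right. For any $\epsilon>0$,
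$$
\bb{v}_{s'+1}^q\le\epsilon\bb{v}_{s+1}^q+N_\epsilon\,\tau\sum_{i=1}^n\sup_j2^{jq(s+\gamma)}E\max_{\iota\le i}\|\Pi_jv_\iota\|^q.
$$
All of this holds with any $n'\le n$ in place of $n$. For $\tau\le\tau_0$, the discrete Gronwall inequality removes the extra term. This proves the estimate and uniqueness.

For existence we may include $g^\rho_{i-1}\xi^\rho_i/\tau$ in $f_i$, and enlarge $\Lambda$ to contain $e_1,\dots,e_d$. Join $(L^h,M^h)$ by a segment to $(\sum_\alpha\delta_{h,e_\alpha}\delta_{-h,e_\alpha},0)$. Assumption \ref{a2} is a convex condition, so the estimate holds uniformly along the segment. At the endpoint the scheme is solved by Fourier multipliers, and the method of continuity completes the proof.
\end{proof}

Applying the theorem to one step, with the nonrandom coefficients $\fa_i(\omega)$ and $\fb=0$, shows that $I-\tau L^h_i$ is injective for every $\omega$. Solutions are therefore unique pathwise. Put
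$$
\cD=\Big(E\,\tau\sum_{i=0}^n(|f_i|_r^q+|g_i|_r^q)\Big)^{1/q}.
$$

\begin{cor}\label{sys}
If $s<r$ and $s-l>1-r$, then $v^{(l)}$ exists and
$$
\nn{v^{(l)}}_{s-l+\gamma}+\bb{v^{(l)}}^*_{s-l+1}\le N(\la{u_0}_{s+\gamma}+\cD),
$$
provided the right side is finite.
\end{cor}

\begin{proof}
For $l=0$ use the second form of Theorem \ref{stab}. By Lemma \ref{prod}(ii),
$$
\bb{\cL^{(l')}\phi}_{s-l-1}+\bb{\cM^{(l')}\phi}^*_{s-l}\le N\bb{\phi}^*_{s-l+l'+1}.
$$
Induction on $l$, using the first form with $s-l$ in place of $s$, gives the result.
\end{proof}

For $l=0$ and $s\in(1,r-\gamma)$, this and \eqref{bern} show that $v$ is a solution in the sense of Section \ref{s2}.

For the rest of this section $q>2$. We write $v^h[\phi]$ and $v^{(l)}[\phi]$ for the solutions corresponding to $u_0=\phi$ and $f=g=0$. They will be compared with
$$
\cT^h_i\phi(x)=\big(\Phi^h_i(y,D)\phi\big)(x)\big|_{y=x}
$$
and with $\cT^{(l)}_i\phi$, defined in the same way from the coefficient $\Phi^{(l)}_i$ of $h^l$ in the Taylor series of $\Phi^h_i$ at $h=0$. Set
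$$
\theta=\tfrac12\min\{\tfrac12,\,r-1-\gamma\},\qquad\phi^*(x)=\sup_{x'}(1+|x-x'|)^{-d-1}|\phi(x')|.
$$
By Young's inequality, $|\phi^*|_0\le N|\phi|_0$.

\begin{lem}\label{param}
Let $6\le j\le J$. Let $\phi$ be an $\cF_0$-measurable function on $\G_h$ with spectrum in $\cA_j$ and $E|\phi|_0^q\le1$. Then
\begin{equation}\label{par1}
\cN(v^h[\phi]-\cT^h\phi)\le N2^{-j\theta},\qquad E\max_{i\ge1}\sup_x|\cT^h_i\phi|^q\le\frac N{1+4^j\tau}.
\end{equation}
If $h=0$ and $l\le r$, these bounds hold also with $2^{-jl}v^{(l)}[\phi]$ and $2^{-jl}\cT^{(l)}\phi$ in place of $v^h[\phi]$ and $\cT^h\phi$. Moreover, in that case,
\begin{equation}\label{par2}
\cN\Big(\cT^{h'}\phi-\sum_{l\le r}(h')^l\cT^{(l)}\phi\Big)\le N(2^jh')^{\lfloor r\rfloor+1}\qquad(0<2^jh'\le c_0/2).
\end{equation}
\end{lem}

\begin{proof}
Define
$$
H_i(x)=\phi^*(x)\sum_{y\in\Z^d}(1+|x-y|)^{-d-1}\Gamma_i(y).
$$
Conditioning on $\cF_0$ and using Lemma \ref{symbol}, we get
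\begin{equation}\label{H}
E\sum_{y\in\Z^d}\Big(\max_i\sup_{Q_y}H_i^q+4^j\tau\sum_{i\ge1}\sup_{Q_y}H_i^q\Big)\le N.
\end{equation}
By \eqref{kernel}, $|\cT^h\phi|\le NH$. On $\R^d$ the same bound holds for $\cT^{h'}\phi$ with complex $|h'|\le c_02^{-j}$. This proves the second bound in \eqref{par1}. By Cauchy's inequalities it also proves the version for $\cT^{(l)}$, and \eqref{par2}.

Let $V_i(y,\cdot)=\Phi^h_i(y,D)\phi$. With $\eta$ as in the last theorem, put $\eta^j(x)=2^{jd/2}\eta(2^{j/2}x)$, which has integral one, and
$$
U_i(x)=\int_{\R^d}\eta^j(x-y)V_i(y,x)\,dy.
$$
Then $U$ has spectrum in $\cA'_j$, $U_0=\phi$ and $|U|\le NH$. Since $\Gamma$ controls the $C^{1/2}$ norm in $y$,
\begin{equation}\label{UT}
|U-\cT^h\phi|\le N2^{-j/4}H.
\end{equation}
Each $V(y,\cdot)$ solves the frozen principal scheme. Hence $U$ solves \eqref{scheme} with the free terms
\begin{align*}
F&=\int\eta^j(\cdot-y)\dot L(y)V(y,\cdot)\,dy-L^hU,\\
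G&=\int\eta^j(\cdot-y)\dot M(y)V(y,\cdot)\,dy-M^hU.
\end{align*}
Expand these by Leibniz's rule. A difference costs a factor $2^j$ on $V$ but only $2^{j/2}$ on $\eta^j$. The increments $\fa(x)-\fa(y)$ and $\fb(x)-\fb(y)$ gain a factor $2^{-j/2}$ against $\eta^j$. Therefore
$$
4^{-j}|F|+2^{-j}|G|\le N2^{-j/2}H.
$$
If $|j'-j|>N_0$, the two integrals are annihilated by $\Pi_{j'}$, and Lemma \ref{prod}(i) gives
$$
4^{-j}\|\Pi_{j'}F_i\|+2^{-j}\|\Pi_{j'}G_i\|\le N2^{-r(j\vee j')}\|H_i\|.
$$
By the definition of $\theta$, for $-1-\gamma\le\beta\le r$ it follows that
$$
4^{-j}\|F_i\|_\beta+2^{-j}\|G_i\|_\beta\le N2^{j(\beta-2\theta)}\|H_i\|.
$$
From \eqref{H} we have $\bb{H}\le N2^{-2j/q}$ and $\la{H_0}\le N$. Thus
\begin{equation}\label{FG}
\bb{F}_{s-1}+\bb{G}^*_s\le N2^{j(s+\gamma-2\theta)},\qquad-\gamma\le s<r.
\end{equation}
Fix $0<\sigma<\theta\wedge\gamma$. Theorem \ref{stab} with $s=\sigma-\gamma$ gives $\nn{U-v^h[\phi]}_\sigma\le N2^{-j\theta}$. Together with \eqref{bern} and \eqref{UT}, this proves the first bound in \eqref{par1}.

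On $\R^d$, the construction can be carried out for every complex step $|h'|\le c_02^{-j}$. Indeed, the differences act only on functions of bounded spectrum, and these are entire. The bounds \eqref{UT} and \eqref{FG} are uniform in $h'$, and $U,F,G$ are holomorphic in $h'$. Their Taylor coefficients of order $l$ therefore satisfy the same bounds multiplied by $N2^{jl}$.

The differences $e^{(l)}=U^{(l)}-v^{(l)}[\phi]$ vanish initially and solve the system \eqref{system} with the additional free terms $F^{(l)},G^{(l)}$. Given $l\le r$, take $s=l+\sigma-\gamma<r$. The induction in Corollary \ref{sys} gives
$$
\nn{e^{(l')}}_{s-l'+\gamma}+\bb{e^{(l')}}^*_{s-l'+1}\le N2^{j(s+\gamma-2\theta)},\qquad0\le l'\le l.
$$
In particular $\nn{e^{(l)}}_\sigma\le N2^{j(l-\theta)}$, which proves the remaining assertion.
\end{proof}

To sum over $j$ without loss we need a pathwise bound. Fix a cube $Q=Q_y$ and define
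\begin{gather*}
X^\lambda_i(x)=\sum_{\iota=1}^i\fb^{\lambda\rho}_{\iota-1}(x)\xi^\rho_\iota,\qquad
Y_i=\max_{\lambda\in\Lambda_0}\sup_Q|X_i^\lambda|,\qquad\bar Y=1+\max_iY_i,\\
Z_i=\max_{\lambda,\mu\in\Lambda_0}\sup_Q\Big|\sum_{\iota=1}^i\sum_{\rho,\rho'}\fb^{\lambda\rho}_{\iota-1}\fb^{\mu\rho'}_{\iota-1}(\xi^\rho_\iota\xi^{\rho'}_\iota-\tau1_{\rho=\rho'})\Big|.
\end{gather*}
We remove the random translation from $\Phi$ by setting
$$
\tilde\Phi^h_i(x,\zeta)=\Phi^h_i(x,\zeta)\exp\Big(-\ii\sum_{\lambda\in\Lambda_0}(\lambda\cdot\zeta)X_i^\lambda(x)\Big).
$$

\begin{lem}\label{path}
There are constants $N_1,c_1,c_2>0$ with the following properties. For $x\in Q$ and complex $h,\zeta$ with $(|h|+\sqrt\tau)|\zeta|\le2c_2$,
\begin{equation}\label{pathest}
|\tilde\Phi^h_i|\le N\exp\big\{|\zeta|^2(N_1|h|Y_i+N_1Z_i-2c_1t_i)+Nt_i|\im\zeta|^2\big\}.
\end{equation}
For $h\ge0$, the random variable
$$
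B_h=\exp\Big\{\frac{c_2^2}{h^2+\tau}\max_{0\le i\le n}(N_1hY_i+N_1Z_i-c_1t_i)\Big\}\ge1
$$
satisfies $E((B_h\bar Y^{d+1})^{2q}\mid\cF_0)\le N$. Finally,
\begin{equation}\label{tail}
P\big(\max_{t_i\le t}Y_i>u\mid\cF_0\big)\le Ne^{-cu^2/t}.
\end{equation}
\end{lem}

\begin{proof}
Use $|1+z|\le\exp(\re z+|z|^2/2)$ in the numerators of $\Phi$. In the denominators use $|1+z|^{-1}\le\exp(-\re z+|z|^2)$, which holds for $|z|\le1/2$. Since $|z_\lambda-\ii\lambda\cdot\zeta|\le N|h||\zeta|^2$, we find
$$
\log|\tilde\Phi^h_i|\le N+N_1|\zeta|^2(|h|Y_i+Z_i)-\frac\tau2\sum_{\iota=1}^i(2\re\ell_\iota^h-|\sm_\iota^h|^2)+Nt_i\tau|\zeta|^4.
$$
Comparison with the point $(0,\re\zeta)$ gives
$$
2\re\ell^h-|\sm^h|^2\ge\tfrac\kappa2|\zeta|^2-N|\im\zeta|^2-N|h||\zeta|^3.
$$
This proves \eqref{pathest} for all small $c_2$.

The following estimates are conditional on $\cF_0$. The martingales defining $Y$ and $Z$, and their gradients in $x$, have bounded coefficients. By the exponential martingale inequality, their maxima over $t_i\le t$ have $L^b(\Omega)$ norms at most $N\sqrt{bt}$ and $N(\sqrt{b\tau t}+b\tau)$ respectively, for all $b\ge d+1$. By the embedding $W^1_{d+1}(Q)\subset C(Q)$, the same bounds hold for $Y$ and $Z$. This gives \eqref{tail} and
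$$
P\big(\max_{t_i\le t}Z_i>u\mid\cF_0\big)\le N\exp\big(-c\min\{u^2/(\tau t),\,u/\tau\}\big).
$$
Suppose that the maximum in the definition of $B_h$ exceeds $u(h^2+\tau)$, where $u\ge1$. Then $\max_{t_i\le t}(hY_i+Z_i)>ct$ for one of the times $t=2^ju(h^2+\tau)$, $j\ge0$. This has probability at most $N\sum_je^{-c2^ju}\le Ne^{-cu}$. Decreasing $c_2$ gives the moment bound.
\end{proof}

\begin{thm}\label{maxnorm}
Let $q>2$ and $h>0$. Every $\cF_0$-measurable function $\psi$ on $\G_h$ satisfies
$$\cN(v^h[\psi])\le N(E|\psi|_0^q)^{1/q}.$$
\end{thm}

\begin{proof}
Let $E|\psi|_0^q=1$. The blocks $\Pi_j\psi$ with $j<6$ are handled by Theorem \ref{stab}, and the errors in \eqref{par1} are summable. It remains to bound $\sum_{6\le j\le J}\cT_i^h\Pi_j\psi$ for $i\ge1$.

Let $j_*$ be the largest integer with $2^{j_*+1}(h^2+\tau)^{1/2}\le c_2$. For $j_*<j\le J$ we have $1+4^j\tau\ge c4^{j-j_*}$, so these terms are summable by \eqref{par1}. The other terms telescope, and it suffices to estimate $\cT^hS_j\psi$ uniformly in $0\le j\le j_*$.

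For $x\in Q$ and complex $|\zeta|\le2^{j+1}$, Lemma \ref{path} gives
$$
|\tilde\Phi_i^h|\le NB_h\exp(-c_1t_i|\zeta|^2+Nt_i|\im\zeta|^2).
$$
Put $\varrho_i=\sqrt{t_i}+2^{-j}$, so that $h\le\varrho_i\le N$. Cauchy's inequalities on balls of radius $1/\varrho_i$ yield, for real $\zeta$,
$$
|\partial_\zeta^\alpha(\chi(2^{-j}\zeta)\tilde\Phi^h_i)|\le NB_h\varrho_i^{|\alpha|}e^{-c\varrho_i^2|\zeta|^2}.
$$
The kernel of this multiplier is thus at most $NB_h\varrho_i^{-d}(1+|\cdot|/\varrho_i)^{-2d-2}$. Replacing $\tilde\Phi$ by $\Phi$ translates the kernel by at most $N\bar Y$. Hence
$$
|\cT^h_iS_j\psi(x)|\le NB_h\bar Y^{d+1}\psi^*(x),\qquad x\in Q\cap\G_h.
$$
Take $q$th powers, condition on $\cF_0$, and sum over the cubes.
\end{proof}

\begin{lem}\label{loglog}
If $r$ is an integer and $E|u_0|^q_r\le1$, then for $J'\ge0$,
$$\cN(v^{(r)}[S_{J'}u_0])\le N(\log(J'+3))^{r/2}.$$
\end{lem}

\begin{proof}
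Put $\phi_j=\Pi_ju_0$ on $\R^d$ and $\Psi=\sup_j2^{jr}\phi_j^*$. By \eqref{jackson}, $|\Psi|_0\le N|u_0|_r$. By Corollary \ref{sys} and Lemma \ref{param}, it suffices to estimate, for $i\ge1$, the sum of $\cT_i^{(r)}\phi_j$ over those $j\in[6,J']$ with $6d\,2^j\sqrt\tau\le c_2$. Indeed, the bounds for larger $j$ form a geometric series.

Fix $Q$, and put $\varrho_i=\sqrt{t_i}+2^{-J'}$ and $\Xi=1+\max_iY_i/\varrho_i$. Let $\tilde\Phi^{(r)}$ be the coefficient of $h^r$ in $\tilde\Phi^h$. Apply Cauchy's inequality to \eqref{pathest} on the circle $|h|=c_2|\zeta|^{-1}(1+|\zeta|Y_i)^{-1}$. For complex $|\zeta|\le c_2/\sqrt\tau$ we get
\begin{equation}\label{phir}
|\tilde\Phi_i^{(r)}|\le NB_0|\zeta|^r(1+|\zeta|\varrho_i\Xi)^r\exp(-c_1t_i|\zeta|^2+Nt_i|\im\zeta|^2).
\end{equation}
Every nonconstant monomial $h^l\zeta^\alpha$ in the Taylor series of $\tilde\Phi$ has $|\alpha|\ge l+1$, because this is true of $z_\lambda$. So $\tilde\Phi^{(r)}$ vanishes to order $r+1$ at $\zeta=0$. Schwarz's lemma on the ball $|\zeta|\le c_2/\varrho_i$ therefore gives $|\tilde\Phi_i^{(r)}|\le NB_0\Xi^r\varrho_i|\zeta|^{r+1}$ there.

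Combine this with \eqref{phir} and with $4^j\varrho_i^2\le2\cdot4^jt_i+2$. On a sufficiently thin complex neighbourhood of $\cA_j'$, of width $c2^j$, we obtain
$$
|\tilde\Phi_i^{(r)}|\le NB_0\Xi^r\,2^{jr}\min\{2^j\varrho_i,(2^j\varrho_i)^{-1}\}.
$$
The minimum has a bounded sum over $j$. By \eqref{kernel}, after restoring the translation,
$$
\sum_j|\cT^{(r)}_i\phi_j(x)|\le NB_0\bar Y^{d+1}\Xi^r\Psi(x),\qquad x\in Q.
$$
Splitting time at the points $4^{-j}$, $0\le j\le J'$, and using \eqref{tail}, we find $P(\Xi>u\mid\cF_0)\le N(J'+1)e^{-cu^2}$. Hence $E(\Xi^{2qr}\mid\cF_0)\le N(\log(J'+3))^{qr}$. The Cauchy--Schwarz inequality and summation over the cubes finish the proof.
\end{proof}

\section{Proof of Main Results}\label{s5}

It is enough to prove Theorems \ref{t1} and \ref{t2} for $\nu=q$. To see this, let $\cK$ be the random variable on the right side of the estimate in question, and let $\cK(i)$ be its value when the sum in time is stopped at $i$. For $u>0$, multiply $u_0$ by $1_{\cK(0)\le u}$ and $f_i,g_i$ by $1_{\cK(i)\le u}$. The new data are adapted, have size at most $\cK\wedge u$, and agree with the old ones on $\{\cK\le u\}$.

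By pathwise uniqueness, this defines all our solutions under Assumption \ref{a3}. Moreover, if $\mathcal E$ is the maximal error divided by the asserted rate, the case $\nu=q$ gives
$$
P(\mathcal E>u)\le P(\cK>u)+Nu^{-q}E(\cK\wedge u)^q.
$$
Integrating against $\nu u^{\nu-1}du$, as in Lenglart's inequality, gives the result for $\nu<q$.

We begin with a more general form of Theorem \ref{t2}. Write $\cI_\beta=(E|u_0|^q_\beta)^{1/q}$, and fix $r_0\in(1+\gamma,r)$.

\begin{thm}\label{general}
Let $r',\sigma>0$ satisfy $s:=r'+\sigma-\gamma<r$ and $K:=\lceil r'\rceil-1\le r$. Then
$$
\cN\Big(v^h-\sum_{l=0}^Kh^lv^{(l)}\Big)\le Nh^{r'}\cI_{r'+\sigma}+Nh^{r\wedge r'}(\cI_{r_0}+\cD).
$$
\end{thm}

\begin{proof}
Let $S$ be as in Lemma \ref{prod}(iv), and put $W=\sum_{l\le K}h^lSv^{(l)}$. Apply $S$ to the equations for the $v^{(l)}$ and restrict to the grid. We find that $v^h-W$ solves \eqref{scheme} with initial value $u_0-Su_0$ and first free term $(f-Sf)+F'+F''$, where, with summation over $\lambda$ and $\mu$,
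\begin{align*}
F'&=\sum_{l\le K}h^l\fa^{\lambda\mu}\Big(\delta_{h,\lambda}\delta_{-h,\mu}-\sum_{l'\le K-l}h^{l'}D^{(l')}_{\lambda\mu}\Big)Sv^{(l)},\\
F''&=\sum_{l+l'\le K}h^{l+l'}[\fa^{\lambda\mu},S]D^{(l')}_{\lambda\mu}v^{(l)}.
\end{align*}
The second free term is $(g-Sg)+G'+G''$, with $G',G''$ formed in the same way from $\fb^\lambda$, $\delta_{h,\lambda}$ and $D_\lambda^{(l')}$. We apply Theorem \ref{stab} on $\G_h$ with the index $s_0=\sigma-\gamma=s-r'$. Note that $1-r<s_0<r$ and $h^{r-s_0^+}\le h^{r\wedge r'}$.

On the grid, $\|\phi\|_\alpha\le Nh^{-\alpha^+}|\phi|_0$. By \eqref{jackson}, $\la{u_0-Su_0}_\sigma\le Nh^{r'}\cI_{r'+\sigma}$. In the same way, $f-Sf$ and $g-Sg$ contribute at most $Nh^{r\wedge r'}\cD$. For these two terms we use the second form of Theorem \ref{stab}, and for the others the first form; this is allowed by linearity.

For $j\le J$ and complex $|\zeta|\le N2^j$, the symbol of the bracket in $F'$ is at most $N4^j(2^jh)^{K-l+1}$. By Corollary \ref{sys}, the $j$th block of the function multiplying $\fa^{\lambda\mu}$ has $\bb{\cdot}$-norm at most
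$$
N(2^jh)^{K+1}2^{-j(s-1)}(\cI_{r'+\sigma}+\cD)\le Nh^{r'}2^{-j(s_0-1)}(\cI_{r'+\sigma}+\cD).
$$
The same computation, with one derivative fewer, applies to $G'$ and $G'_0$. By Lemma \ref{prod}(ii) and (iii),
$$
\bb{F'}_{s_0-1}+\bb{G'}^*_{s_0}\le Nh^{r'}(\cI_{r'+\sigma}+\cD).
$$

To $F''$, $G''$ and $G_0''$ we apply Lemma \ref{prod}(iv), with $\alpha=s_0-1$, $s_0$ and $s_0-2/q$ respectively, and with $\beta=\alpha+r'-l-l'$. By Corollary \ref{sys}, the first term in that lemma again contributes $Nh^{r'}(\cI_{r'+\sigma}+\cD)$. For the second term, use the corollary with $s_1=r_0-\gamma>1$, which is permitted since $l\le r$. It gives
$$
h^{l+l'}\bb{SD^{(l')}_{\lambda\mu}v^{(l)}}\le N\sum_{j\le J}(2^jh)^{l+l'}2^{-j(s_1-1)}(\cI_{r_0}+\cD)\le N(\cI_{r_0}+\cD).
$$
The terms with $D^{(l')}_\lambda$ obey the same bound, at $i=0$ because $r_0>1$. So the second term contributes at most $Nh^{r\wedge r'}(\cI_{r_0}+\cD)$.

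Thus $\nn{v^h-W}_\sigma$ satisfies the required bound, and so does $\cN(v^h-W)$. Finally, by \eqref{bern} and Corollary \ref{sys},
$$
h^l\cN((I-S)v^{(l)})\le Nh^{r'}\nn{v^{(l)}}_{r'+\sigma-l}\le Nh^{r'}(\cI_{r'+\sigma}+\cD),
$$
which completes the proof.
\end{proof}

Theorem \ref{t2} is the case $r'=k+1$, with $\sigma$ decreased if necessary. For $q=2$ and $r\le k+1$, Theorem \ref{general} shows that $\bar v^h$ still converges with every order less than $r$.

\begin{proof}[Proof of Theorem \ref{t1}]
Let $E\cK_r^q=1$, and put
$$
K=\lfloor r\rfloor,\qquad\epsilon=\min\{\gamma/2,\,K+1-r\},\qquad r'=r+\epsilon,\qquad\sigma=\frac{\epsilon\theta}{4r}.
$$
These values are admissible in Theorem \ref{general}. If $u_0=0$, that theorem gives $\cN(R^h)\le Nh^r$, since $\cN(v^{(K)})\le N$ by Corollary \ref{sys}. By linearity we may now assume that $f=g=0$.

Let $\phi_j=\Pi_ju_0$ on $\R^d$, and let $J_0=J_0(h)$ be the largest integer with $2^{J_0}h\le c_0/2$. By Lemma \ref{param}, and by Corollary \ref{sys} for $j<6$,
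\begin{equation}\label{vl}
\cN(v^{(l)}[\phi_j])\le N2^{j(l-r)},\qquad j\ge0,\quad l\le K.
\end{equation}
Put $\psi=u_0-S_{J_0}u_0$. The series $\psi=\sum_{j>J_0}\phi_j$ converges in $\la{\cdot}_{r_0}$, so \eqref{vl} gives $h^l\cN(v^{(l)}[\psi])\le Nh^r$ for $l<r$. By \eqref{jackson} and Theorem \ref{maxnorm}, also $\cN(v^h[\psi])\le Nh^r$.

For $0\le j\le J_0$ let $R_j=v^h[\phi_j]-\sum_{l\le K}h^lv^{(l)}[\phi_j]$. Theorem \ref{general} gives
\begin{equation}\label{first}
\cN(R_j)\le Nh^r\big(2^{j\sigma}(2^jh)^\epsilon+2^{-j(r-r_0)}\big).
\end{equation}
For $j\ge6$ we may also apply Lemma \ref{param}, both on $\G_h$ and on $\R^d$. Since $\cT^h$ commutes with restriction of $\phi_j$ to the grid, we get
\begin{equation}\label{second}
\cN(R_j)\le Nh^r\big((2^jh)^{-r}2^{-j\theta}+(2^jh)^{K+1-r}\big).
\end{equation}
If $j<6$ or $(2^jh)^r\le2^{-j\theta/2}$, use \eqref{first}; the first term in its bracket is then at most $N2^{-j\sigma}$. Otherwise use \eqref{second}; the first term in its bracket is then at most $2^{-j\theta/2}$. Consequently $\sum_{j\le J_0}\cN(R_j)\le Nh^r$.

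This proves the theorem when $r$ is not an integer. When $r$ is an integer, it shows that
\begin{equation}\label{lead}
\cN\big(R^h-h^rv^{(r)}[S_{J_0}u_0]\big)\le Nh^r.
\end{equation}
Lemma \ref{loglog} now gives the bound on $R^h$. Since $J_0(h/2)=J_0(h)+1$, estimate \eqref{slow} follows from \eqref{lead} and \eqref{vl} with $l=r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $\vartheta_h(x)=\sin^2(2^k\pi x^1/h)$. This function vanishes on $\G_{2^{-k}h}$ and tends weakly to $1/2$, and $\|h^r\vartheta_h\|_{C^r}\le N$. Let $p>d\vee q$. If $\phi_h\to\phi$ in $L^p$ as $h\to0$, then
\begin{equation}\label{weak}
(I-\tau\Delta)^{-1}(\vartheta_h\phi_h)\to\tfrac12(I-\tau\Delta)^{-1}\phi
\end{equation}
weakly in $W^2_p$, and hence locally uniformly.

(i) For the first problem take $L^h$ as in \eqref{example}, $M^h=0$, $f=g=0$ and $u_0=\chi$. For the second, add $h^r\vartheta_h\chi$ to $u_0$, $f$ or $g$, or multiply $L^h$ by $1+h^r\vartheta_h$, or take $\fb^{e_1}=h^r\vartheta_h$. Then $(I-\tau\Delta)(\tilde v_1-v_1)=h^r\vartheta_h\phi_h$, where $\phi_h$ is, respectively,
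$$
\chi,\qquad\tau\chi,\qquad\xi_1\chi,\qquad\tau\Delta\tilde v_1,\qquad\xi_1\partial_1\chi.
$$
In the fourth case this equation shows that $\tilde v_1\to v_1$ in $W^2_p$. In every case $\phi_h$ thus has a nonzero limit in $L^p$, almost surely. The claim follows from \eqref{weak} and Fatou's lemma.

(ii) Put $\beta_*=\sum_j\beta_j2^{-j(k+1)}$. The nonzero polynomial $\sum_j\beta_jx^j$ has degree at most $k$ and the roots $2^{-1},\dots,2^{-k}$, so $\beta_*\ne0$. By Theorem \ref{t2} with $k+1$ in place of $k$,
$$\bar v^h-v=\beta_*h^{k+1}v^{(k+1)}+O(h^{k+2}).$$
For \eqref{example} we have $v^{(l)}=\Phi^{(l)}(D)u_0$. The function $\Phi_1^{(k+1)}$ is real analytic, with lowest order term $\xi_1(\ii\zeta_1)^{k+2}/(k+2)!$. Hence $v_1^{(k+1)}$ is almost surely a nonzero continuous function.

(iii) Let $r=k+1$. The assumptions hold with any $q\in(2,3)$. By \eqref{slow} and \eqref{lead}, uniformly in $\tau$,
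\begin{equation}\label{low}
\cN_2\big(\bar v^h-v-\beta_*h^r\Phi^{(r)}(D)S_{J_0}u_0\big)\le Nh^r.
\end{equation}
Let $\tau\to0$ and $t_i\to t$. Then $\sum_{\iota\le i}\xi_\iota^2\to t$ and $\sum_{\iota\le i}|\xi_\iota|^3\to0$ in probability. Hence $\Phi^h_i$ converges in probability, locally uniformly in complex $(h,\zeta)$, to
$$\exp\big(z_{e_1}w(t)-(z_{e_1}^2/2+\ell^h)t\big).$$
Put $\mathsf w_t=w(t)/\sqrt t$ and $\mathsf q(\zeta)=|\zeta|^2-\zeta_1^2/2$. By scaling, the coefficient of $h^r$ in this limit is
$$
e^{\ii\zeta_1w(t)}e^{-t\mathsf q(\zeta)}\,t^{-r/2}\sum_{l=0}^r\mathsf w_t^lP_l(\sqrt t\zeta).
$$
Here the $P_l$ are polynomials whose monomials all have degree greater than $r$, and $P_r(\zeta)=(-\zeta_1^2/2)^r/r!$. Therefore $\Phi_i^{(r)}(D)S_{J_0}u_0$ converges in probability, uniformly in $x$, to
\begin{equation}\label{limit}
\sum_{l=0}^r\mathsf w_t^lA_l(t,x+w(t)e_1),\qquad A_l(t,\cdot)=t^{-r/2}P_l(\sqrt tD)e^{-t\mathsf q(D)}S_{J_0}u_0.
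\end{equation}

The derivatives of $u_0$ of order $r$ are bounded, so $|A_l|+\sqrt t\,|\nabla A_l|\le N$. Let $h\to0$ with $h\le t\le\sqrt h$. Then $2^{J_0}\sqrt t\to\infty$ and $(\partial_1^ru_0)(\sqrt ty)\to1_{y^1>0}$. Hence
$$
A_r(t,\sqrt ty)\to\frac1{2^rr!}\,\partial_1^re^{-\mathsf q(D)}1_{y^1>0},
$$
and this function is not identically zero. Since also $h/\sqrt t\to0$, every translate of $\G_h$ contains a point where $|A_r(t,\cdot)|\ge c$. For small $h$, the supremum of the absolute value of the sum in \eqref{limit} over $\G_h$ is thus at least
$$
c|\mathsf w_t|^r-N(1+|\mathsf w_t|)^{r-1}.
$$

There are at least $c\log(1/h)$ times $t=4^{-j}$ in $[h,\sqrt h]$. Along these times the variables $\mathsf w_t-\mathsf w_{t/4}/2$ are independent Gaussians of variance $3/4$. So, with probability at least $1/2$, one of the $|\mathsf w_t|$ exceeds $c(\log\log(1/h))^{1/2}$. Fatou's lemma and \eqref{low} give (iii).

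(iv) Take $L^h$ as in \eqref{example}, with $M^h=0$ and $u_0=f=0$. Fix $n_0$. Choose smooth functions $\phi_0,\dots,\phi_{n_0-1}$, supported in the unit ball and bounded by $1$, such that the vector $(\phi_i(x))_i$ takes every value in $\{-1,1\}^{n_0}$. Put
$$g_i=h^r(n_0\tau)^{-1/2}\vartheta_h\phi_i\quad(i<n_0),\qquad g_i=0\quad(i\ge n_0).$$
Then $\bar v^h=0$. For $q=2$ we have $\limsup_{h\to0}\cK_r\le N$, with $N$ independent of $n_0$ and $\tau$. As in \eqref{weak}, when $h\to0$,
$$
h^{-r}v_{n_0}\to\frac1{2\sqrt{n_0\tau}}\sum_{i<n_0}\xi_{i+1}(I-\tau\Delta)^{i-n_0}\phi_i
$$
locally uniformly. As $\tau\to0$, the function $(I-\tau\Delta)^{i-n_0}\phi_i$ tends uniformly to $\phi_i$. Evaluating at a point where $\phi_i=\operatorname{sign}\xi_{i+1}$ for all $i<n_0$, we get
$$
\liminf_{\tau\to0}\liminf_{h\to0}h^{-r}\cN_2(\bar v^h-v)\ge\sqrt{n_0/(2\pi)}.
$$
Since $n_0$ is arbitrary, this proves (iv).
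\end{proof}

\end{document}
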